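# Minimal Exchange Time for Noise-Robust Entanglement of Two Spins in a Double Quantum Dot

Claude

*Autonomous unpublished manuscript*

*Abstract*

Entangling operations on spin qubits must tolerate slow fluctuations of the exchange energy and of the nuclear fields. Here we determine theoretically how much exchange this requires when exchange pulses alternate with ideal single spin rotations. For any Zeeman offset, we reduce the optimal preparation of a maximally entangled state exactly to a convex problem for one band-limited function. The exchange area that is necessary and sufficient to cancel both noise sources to order $n$ is $4\kappa n+O(\ln n)$, where $\kappa=0.6627\ldots$ is the Laplace limit constant. The same construction lowers the cost of a robust controlled NOT gate from $4\pi$ to $3.38\pi$ per order.

---

Entanglement between two qubits is a basic resource of quantum information processing. For electron spins in quantum dots (QDs) it is generated by the exchange interaction [1]. Brunner *et al.* [2] combined one exchange pulse with electrically driven single spin rotations and measured the singlet probability $P_S$ of the output state. The concurrence they inferred is at most $1/2$, and it varies with the exchange energy $J_0$ and the Zeeman offset $\delta E_Z$. Silicon devices have since reached two-qubit fidelities above 99% [3]. Charge noise and nuclear spins remain important sources of error. Their slow components can be cancelled by longer pulse sequences, but every added pulse exposes the spins to faster noise. One would therefore like to know the least exchange time that a given order of cancellation needs.

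Without noise, the minimal interaction times are known [4]. Robust two-qubit gates have been obtained by translating composite pulses [5,6], and the minimal number of Ising pulses is known at first order [7]. The shortest families of high order $n$ are built from about $2n$ nominal $\pi$ rotations [6,8–10], while the lower bound of Ref. [8] is $n$ pulses and assumes equal pulse areas. For unrestricted pulses, time-optimal single-qubit controls have been computed up to third order [11–13], and general bounds exist at first order [14]. To our knowledge, the optimal cost at high order has not been determined, even for a single qubit.

In this Letter we solve this problem for the preparation of a Bell state with the operations of Ref. [2]. We obtain (a) all optimal curves of $P_S$ versus exchange energy at a given exchange time, (b) the minimal exchange time at every order $n$, including its exact growth rate, and (c) controlled NOT (CNOT) gates that are shorter at high order than the known ones. The results are analytical, and the proofs are in supplementary chapters A1–A4.

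We set $\hbar=1$ and use the frame rotating at the mean Larmor frequency. During an exchange pulse the left and right spins evolve under

$$H=\lambda J_0\,\mathbf S_L\cdot\mathbf S_R+\left(\tfrac12\delta E_Z+\beta_L\right)S_L^z+\left(-\tfrac12\delta E_Z+\beta_R\right)S_R^z. \tag{1}$$

Here $J_0>0$ and $\delta E_Z$ are known and arbitrary. The factor $\lambda$, nominally 1, describes charge noise, and $\beta_{L,R}$ are the nuclear fields. The errors $\xi=(\lambda-1,\beta_L,\beta_R)$ are unknown but constant during one cycle. A general sequence and its exchange area are

$$U=K_Me^{-iH\tau_M}K_{M-1}\cdots K_1e^{-iH\tau_1}K_0,\qquad \Theta=J_0\sum_k\tau_k, \tag{2}$$

with $\tau_k\ge0$. A SWAP has area $\pi$. As in Refs. [4–7], the single spin rotations $K_k\in SU(2)\otimes SU(2)$ are taken to be exact and are not counted in the cost.

The spins start in $|T_+\rangle=|{\uparrow\uparrow}\rangle$, and spin blockade reads out $P_S=|\langle S|U|T_+\rangle|^2$. Any other product input or maximally entangled target differs only by $K_0$ and $K_M$. The concurrence obeys $C\ge2P_S-1$, also after averaging over noise [15]. We say that a sequence has order $n$ if $1-P_S=O(|\xi|^{2n+2})$, and we denote the infimum of the areas of such sequences by $\Theta_S(n)$.

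We first describe the attainable curves $P_S(\lambda)$. Let $\mathcal B(\sigma)$ be the set of odd entire functions $b$, real on the real axis, with $|b(\lambda)|\le e^{\sigma|\mathrm{Im}\,\lambda|}$. These are the odd functions bounded by 1 that contain no frequency above $\sigma$. For fixed nuclear fields, every sequence of area $\Theta$ satisfies

$$P_S(\lambda)\le\tfrac12\,[1+b(\lambda)]\quad\text{for all real }\lambda,\ \text{with some } b\in\mathcal B(\Theta). \tag{3}$$

Conversely, for every $b\in\mathcal B(\Theta)$ there are sequences of area at most $\Theta$ whose $P_S$ tends to $(1+b)/2$, uniformly for bounded $\xi$. For any distribution of $\lambda$, the best mean singlet probability is thus the maximum of a linear functional on the convex set $\mathcal B(\Theta)$. The odd symmetry comes from time reversal, which shows that $b$ is the difference between the singlet yields from $T_+$ and $T_-$.

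Next we impose exact cancellation. Let $\sigma_n$ be the infimum of those $\sigma$ for which some $b\in\mathcal B(\sigma)$ has $1-b=O((\lambda-1)^{2n+2})$. For every $n\ge0$ and every $\delta E_Z/J_0$ we find

$$\Theta_S(n)=\sigma_n, \tag{4}$$

$$\kappa(4n+2)-0.28\ln(4n+2)\;\le\;\sigma_n\;\le\;\kappa(4n+3). \tag{5}$$

The constant $\kappa=0.66274\ldots$ is the positive zero of

$$h(z)=\sqrt{1+z^2}+\ln\frac{z}{1+\sqrt{1+z^2}}. \tag{6}$$

The two bounds in Eq. (5) differ by less than one SWAP for all $n\le1000$. Neither the Zeeman offset nor the nuclear fields add to the exchange cost.

For comparison, the maximally flat response of $2n+1$ nominal $\pi$ pulses [9,10] has $b'\propto\cos^{2n+1}(\pi\lambda/2)$. In the present setting it corresponds to $2n+1$ $\sqrt{SWAP}$ pulses, with area $(2n+1)\pi/2$. The upper bound in Eq. (5) is smaller for every $n\ge1$. The cost per order falls from $\pi$ to $4\kappa=0.844\pi$, and no sequence can lower it further.

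For $n\ge2$ the upper bound is reached by an integral of a modified Bessel function,

$$b(\lambda)=\frac1Q\int_0^\lambda I_\nu\!\left(\sigma\sqrt{1-x^2}\right)dx,\qquad \nu=4n+2,\quad\sigma=\kappa(\nu+1), \tag{7}$$

where $Q$ is fixed by $b(1)=1$. The plateau is broad, since $1-b\le|1-\lambda^2|^{2n+2}$ for all $\lambda\ge0$. For $n=1$ we use

$$b=\tfrac1{16}\left(35t-35t^3+21t^5-5t^7\right),\qquad t=\tfrac53\sin(\delta\lambda),\quad \delta=\arcsin\tfrac35 . \tag{8}$$

Without Zeeman terms, Eq. (8) is realized by seven equal exchange pulses of total area $1.434\pi$.

The number $\sigma_n$ also governs single spin control. The least area of a resonant $\pi$ rotation that cancels amplitude errors to order $n$ is exactly $2\sigma_n$ (A3). This allows an independent check. For $n=1,2,3$, Eq. (5) places that area in $[2.21,2.96]\pi$, $[3.80,4.65]\pi$ and $[5.43,6.33]\pi$. The numerical optima of Ref. [13] are $2.58\pi$, $4.21\pi$ and $5.85\pi$.

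Finally we consider gates on arbitrary inputs. A sequence implements $V$ to order $n$ if $U=V+O(|\xi|^{n+1})$ up to a global phase. Write $X,Y,Z$ for the Pauli matrices. Every gate $V_\gamma=\exp(-i\gamma Z_LZ_R)$ can be implemented to order $n$ with area arbitrarily close to $4\sigma_n$, or less. Applied to spins along $x$, it gives any chosen concurrence $C=|\sin2\gamma|$. The CNOT equals $V_{\pi/4}$ up to single spin rotations, and its minimal area obeys

$$2\sigma_n\le\Theta_{\rm CNOT}(n)\le4\sigma_n\le4\kappa(4n+3). \tag{9}$$

The families of Refs. [6,8,10] cost $4\pi$ per order in these units, whereas Eq. (9) gives at most $16\kappa=3.38\pi$. For example, Ref. [6] reaches $(4n-1)\pi$ for $4\le n\le6$, and our explicit bound is below this expression from $n=6$ on. We claim no shorter CNOT at lower orders, and the factor of two in Eq. (9) remains open.

We have determined the exchange time needed to produce a maximally entangled spin pair that is insensitive to slow charge and nuclear noise up to any given order. The optimum is approached with many short pulses. In a device, the errors and durations of the single spin rotations will limit how closely it can be reached, and we make no claim about measured fidelities. The lower bounds also hold for shaped pulses and simultaneous microwave driving, so they provide a benchmark for numerical pulse design.

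REFERENCES

[1] D. Loss and D. P. DiVincenzo, Phys. Rev. A **57**, 120 (1998).

[2] R. Brunner *et al.*, Phys. Rev. Lett. **107**, 146801 (2011).

[3] A. Noiri *et al.*, Nature **601**, 338 (2022); X. Xue *et al.*, Nature **601**, 343 (2022); A. R. Mills *et al.*, Sci. Adv. **8**, eabn5130 (2022).

[4] N. Khaneja, R. Brockett, S. J. Glaser, Phys. Rev. A **63**, 032308 (2001); G. Vidal, K. Hammerer, J. I. Cirac, Phys. Rev. Lett. **88**, 237902 (2002).

[5] J. A. Jones, Phys. Rev. A **67**, 012317 (2003); C. D. Hill, arXiv:quant-ph/0610059; M. J. Testolin *et al.*, arXiv:quant-ph/0701165.

[6] S. S. Ivanov and N. V. Vitanov, arXiv:1503.08788.

[7] T. Ichikawa *et al.*, Phys. Rev. A **87**, 022323 (2013).

[8] G. H. Low, T. J. Yoder, I. L. Chuang, Phys. Rev. A **89**, 022341 (2014).

[9] G. H. Low, T. J. Yoder, I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).

[10] H. Gevorgyan and N. V. Vitanov, arXiv:2012.14692.

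[11] L. Van Damme, Q. Ansel, S. J. Glaser, D. Sugny, arXiv:1704.07653. A linear growth over the first three orders is noted there for population inversion.

[12] G. Dridi, K. Liu, S. Guérin, Phys. Rev. Lett. **125**, 250403 (2020).

[13] X. Cao, J. Cui, M. H. Yung, R.-B. Wu, arXiv:2309.05360.

[14] J. Zeng and X.-H. Deng, arXiv:2510.07183; see also L. Balada Gaggioli, arXiv:2610.21596.

[15] C. H. Bennett *et al.*, Phys. Rev. A **54**, 3824 (1996); W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[16] R. P. Boas, *Entire Functions* (Academic Press, 1954).

[17] J. Pauly *et al.*, IEEE Trans. Med. Imaging **10**, 53 (1991).

[18] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006).

[19] A. J. Krener, SIAM J. Control **12**, 43 (1974).

[20] G. N. Watson, *A Treatise on the Theory of Bessel Functions* (Cambridge, 1944), Chap. 8; NIST Digital Library of Mathematical Functions, §10.14.

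[21] D. E. Amos, Math. Comp. **28**, 239 (1974).

[22] L. J. Landau, J. London Math. Soc. **61**, 197 (2000).

[23] C. K. Qu and R. Wong, Trans. Amer. Math. Soc. **351**, 2833 (1999).

# SUPPLEMENTARY MATERIAL

We use two standard facts [16]. Let $f$ be entire, of exponential type at most $\sigma$, and bounded by 1 on the real axis. Then $|f(\lambda)|\le e^{\sigma|\mathrm{Im}\,\lambda|}$ (Phragmén–Lindelöf) and $|f'(\lambda)|\le\sigma e^{\sigma|\mathrm{Im}\,\lambda|}$ (Bernstein).

## A1. Limits on all sequences

*Singlet probability.* Fix $\beta_{L,R}$ and let $y=\mathrm{Im}\,\lambda$. The Hermitian part of $-iH$ is $yJ_0\,\mathbf S_L\cdot\mathbf S_R$, and $\mathbf S_L\cdot\mathbf S_R$ has eigenvalues $1/4$ and $-3/4$. Hence
$$\|U(\lambda)\|\le\exp[\Theta\max(y/4,-3y/4)].$$
With $s=\langle S|U|T_+\rangle$, the continuation $P_S(\lambda)=s(\lambda)\overline{s(\bar\lambda)}$ is therefore entire and bounded by $e^{\Theta|y|}$.

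The antiunitary time reversal $\mathcal T$ reverses both spins. It commutes with every $K_k$ and with $i$ times any single spin term, and it reverses the sign of $i\,\mathbf S_L\cdot\mathbf S_R$. So for real $\lambda$,
$$\mathcal T\,U(\lambda)\,\mathcal T^{-1}=U(-\lambda).$$
Up to phases, $\mathcal T$ fixes $S$ and maps $T_+$ to $T_-=|{\downarrow\downarrow}\rangle$. Thus $P_S(-\lambda)=|\langle S|U(\lambda)|T_-\rangle|^2$, and unitarity gives
$$P_S(\lambda)+P_S(-\lambda)\le1 .$$
The function $b(\lambda)=P_S(\lambda)-P_S(-\lambda)$ lies in $\mathcal B(\Theta)$ and satisfies Eq. (3). Since $0\le1-b\le2(1-P_S)$, we obtain $\Theta_S(n)\ge\sigma_n$.

*CNOT.* Put $\beta_{L,R}=0$. Let $d(\lambda)$ be the determinant of the $2\times2$ block of $U$ on the span of $|{\uparrow\downarrow}\rangle$ and $|{\downarrow\uparrow}\rangle$, and let $\Pi$ project onto this span. Then $d$ is a matrix element of the antisymmetric square of $U$. In that representation $\mathbf S_L\cdot\mathbf S_R$ has eigenvalues $\pm1/2$, so $|d|\le e^{\Theta|y|/2}$. Since $\mathcal T$ preserves the block, $d(-\lambda)=\overline{d(\lambda)}$ for real $\lambda$.

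Suppose that $U$ implements $V_{\pi/4}$ to order $n$. Both have determinant 1, so $U=\omega V_{\pi/4}e^{iA}$, with $\omega^4=1$ and Hermitian $A=O((\lambda-1)^{n+1})$. It follows that
$$d=\pm i\left[1+i\,\mathrm{tr}(\Pi A)+O(\|A\|^2)\right].$$
The function $b=\pm[d(\lambda)-d(-\lambda)]/2i$ lies in $\mathcal B(\Theta/2)$ and has $1-b=O((\lambda-1)^{2n+2})$. Hence $\Theta\ge2\sigma_n$.

Both arguments allow arbitrary time-dependent single spin terms and a time-dependent $J_0$, with $\Theta=\int|J_0|\,dt$.

## A2. Sequences without Zeeman terms

In this chapter the pulses are pure exchange. The factorization below is that of the Shinnar–Le Roux algorithm [17] and of quantum signal processing [9].

*Periodic approximation.* Take $b\in\mathcal B(\sigma)$ and $\delta>0$. With $\phi(t)=(\sin\pi t/\pi t)^2$, form the Levitan sum
$$b_\delta(\lambda)=\sum_{k\in\mathbb Z}b(\lambda+2\pi k/\delta)\,\phi(\delta\lambda/2\pi+k).$$
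It is odd and has period $2\pi/\delta$. Because $\sum_k\phi(t+k)=1$, we have $|b_\delta|\le1$ and $|b_\delta-b|\le2[1-\phi(\delta\lambda/2\pi)]$. So $b_\delta\to b$ uniformly on bounded intervals as $\delta\to0$.

The Fourier coefficients of $b_\delta$ are samples of the Fourier transform of $b(\lambda)\phi(\delta\lambda/2\pi)$. By the Paley–Wiener theorem this transform vanishes outside $(-\sigma-\delta,\sigma+\delta)$. Thus $b_\delta$ is a trigonometric polynomial in $\delta\lambda$ of degree $N$, with $N\delta<\sigma+\delta$. This step is not needed if $b$ already has that form, as in Eq. (8).

*Factorization.* Let $r(z)=(p(z),q(z))=\sum_{k=0}^Nr_kz^k$ have real coefficients and unit norm on $|z|=1$. Put $D=\mathrm{diag}(z,1)$. Then $r$ is the first row of a product
$$O_ND\,O_{N-1}\cdots D\,O_0,\qquad O_k\in SO(2). \tag{S1}$$
For $N=0$ this is clear. For $N\ge1$, the coefficient of $z^N$ in $r(z)\cdot r(1/z)=1$ gives $r_0\cdot r_N=0$. Choose $O_0$ so that the first component of $r_0O_0^{-1}$ and the second component of $r_NO_0^{-1}$ vanish. Then $rO_0^{-1}D^{-1}$ is a real polynomial row of unit norm and degree at most $N-1$, and induction applies.

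*Singlet.* Let $z=e^{i\delta\lambda}$. By the Fejér–Riesz theorem, $(1+b_\delta)/2=|s(z)|^2$ for a polynomial $s$ of degree at most $N$. Write $\sqrt2\,s=p-iq$, where $p$ and $q$ have real coefficients. Since $b_\delta$ is odd,
$$|p|^2+|q|^2=|s(z)|^2+|s(\bar z)|^2=1 .$$
Use the basis $e_1=S$, $e_2=iT_0$, where $S,T_0=(|{\uparrow\downarrow}\rangle\mp|{\downarrow\uparrow}\rangle)/\sqrt2$. In this basis an exchange pulse of area $\delta$ is $D$ up to a phase, and $e^{i\varphi Z_L}$ is the real rotation by $\varphi$.

Flipping the right spin turns $T_+$ into $|{\uparrow\downarrow}\rangle=(e_1-ie_2)/\sqrt2$. The sequence (S1) then gives $P_S=|p-iq|^2/2=(1+b_\delta)/2$, with area $N\delta$.

*Gates.* Two exchange pulses of area $\delta$, one of them conjugated by $Z_L$, give $\exp(-i\lambda\delta Z_LZ_R/2)$. Now let $z=e^{-i\delta\lambda}$. For $Z_L=1$ this block acts on the right spin as $z^{-1/2}D$, and $y$ rotations of that spin supply the $O_k$. Put
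$$p(z)=z^N\left(\cos\gamma-i\,b_\delta\sin\gamma\right).$$
This polynomial has real coefficients and degree at most $2N$. The function $1-|p|^2=(1-b_\delta^2)\sin^2\gamma$ is even and nonnegative, so it has a Fejér–Riesz factor $q$ with real coefficients.

Equation (S1) with $2N$ blocks has area $4N\delta$. It yields $u(\lambda)\in SU(2)$ with $u_{11}=\cos\gamma-ib_\delta\sin\gamma$. For $Z_L=-1$ the right spin undergoes $u(-\lambda)=\overline{u(\lambda)}$.

*Limit.* Suppose that $1-b=O((\lambda-1)^{2n+2})$. The propagators above are entire and locally uniformly bounded. By Montel's theorem, a subsequence converges with all derivatives as $\delta\to0$.

In the singlet case the limit has $P_S=(1+b)/2$, so the triplet components of its output are $O((\lambda-1)^{n+1})$. In the gate case $u_{11}-e^{-i\gamma}$ and $|u_{12}|^2$ are both $O((\lambda-1)^{2n+2})$, so the limit is $V_\gamma+O((\lambda-1)^{n+1})$.

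## A3. Zeeman offset, nuclear fields and exact cancellation

Conjugation by $X_LX_R$ reverses the Zeeman terms and preserves the exchange. The Lie–Trotter formula gives
$$\left(X_LX_R\,e^{-iH\tau/2k}\,X_LX_R\,e^{-iH\tau/2k}\right)^k\to e^{-i\lambda J_0\tau\,\mathbf S_L\cdot\mathbf S_R}\qquad(k\to\infty), \tag{S2}$$
locally uniformly in complex $\xi$ and with no added area. Together with A2 this proves the converse of Eq. (3). To keep the area at most $\Theta$, apply the construction to $b(a\lambda)$ and let $a\uparrow1$.

It remains to replace these limits by finite sequences with exact cancellation. Let $R$ be the algebra of real polynomials in $\xi$, truncated above degree $n$. The degree-$n$ Taylor polynomials of smooth $SU(4)$-valued functions of $\xi$ form a finite-dimensional Lie group with Lie algebra $R\otimes su(4)$. Let $\mathcal R(\Theta)$ be the subset produced by sequences (2) of area at most $\Theta$. We claim that
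$$\overline{\mathcal R(\Theta)}\subset\mathcal R(\Theta+16\eta)\quad\text{for every }\eta>0 . \tag{S3}$$

First we show, by a bracket argument of the kind used in Ref. [18], that $iH$ and the single spin generators generate the full Lie algebra. Call the generated algebra $\mathfrak h$. Decompose $su(4)=\mathfrak k_L\oplus\mathfrak k_R\oplus\mathfrak p$ into left-spin, right-spin and two-spin terms. These are inequivalent irreducible representations of $SU(2)\times SU(2)$, and $\mathfrak h$ is invariant under this group. So $\mathfrak h$ contains $\lambda\mathfrak p$, $\beta_L\mathfrak k_L$ and $\beta_R\mathfrak k_R$.

We have $[\mathfrak p,\mathfrak p]=\mathfrak k_L\oplus\mathfrak k_R$ and $[\mathfrak k_{L},\mathfrak p]=[\mathfrak k_{R},\mathfrak p]=\mathfrak p$. The space $\{f\in R: f\mathfrak p\subset\mathfrak h\}$ is therefore stable under multiplication by $\lambda^2$, $\beta_L$ and $\beta_R$. These generate $R$, because $\lambda^2-1$ is a local coordinate at $\lambda=1$. The space is thus an ideal containing the invertible element $\lambda$, and it equals $R$. One more bracket gives $\mathfrak h=R\otimes su(4)$.

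Krener's theorem [19] states that, when the brackets of a family of analytic vector fields span the tangent space, the set reached by their forward flows within any positive time has nonempty interior. So $\mathcal R(\eta)$ has an interior point $g_0$.

Since $H$ is traceless, $-H=\sum_W WHW$, where $W$ runs over the 15 nontrivial two-spin Pauli products. The Lie–Trotter formula then gives $g_0^{-1}\in\overline{\mathcal R(15\eta)}$.

Now take $g\in\overline{\mathcal R(\Theta)}$. There are $w_k\in\mathcal R(\Theta+15\eta)$ with $w_k\to g_0^{-1}g$. Then $gw_k^{-1}\to g_0$, so $gw_k^{-1}\in\mathcal R(\eta)$ for large $k$. Writing $g=(gw_k^{-1})w_k$ proves Eq. (S3). This step proves existence and does not bound the number of pulses.

By Eq. (S2), the Taylor polynomials of the two limits in A2 lie in $\overline{\mathcal R(\sigma+\eta)}$ and $\overline{\mathcal R(4\sigma+\eta)}$ respectively, for every $\eta>0$. They do not depend on $\beta_{L,R}$. Equation (S3) now gives $\Theta_S(n)\le\sigma_n$ and the bound $4\sigma_n$ for $V_\gamma$. With A1, this proves Eq. (4) and the first two inequalities of Eq. (9).

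*Single spin.* Let $u$ be a product of pulses $\exp[-i\lambda\theta_k(X\cos\varphi_k+Y\sin\varphi_k)/2]$ of total area $T$. Then $Zu(\lambda)Z=u(-\lambda)$, so $b=\mathrm{tr}(iXu)/2$ lies in $\mathcal B(T/2)$. By unitarity, $u=-iX+O((\lambda-1)^{n+1})$ is equivalent to $1-b=O((\lambda-1)^{2n+2})$. The target $+iX$ is treated with $-b$. Hence $T\ge2\sigma_n$.

Conversely, take the matrix $u$ of A2 with $\gamma=\pi/2$ and relabel the axes $z\to x$, $y\to z$. It consists of $x$ pulses of total area $2N\delta$, separated by $z$ rotations that can be absorbed into the phases $\varphi_k$. The generators $iZ$ and $i\lambda X$ generate $R\otimes su(2)$ by the same ideal argument, now with $\xi=\lambda-1$. A pulse is inverted by $\varphi\to\varphi+\pi$. The proof of Eq. (S3) therefore applies, and the infimum of $T$ is $2\sigma_n$.

## A4. Evaluation of $\sigma_n$

Put $\nu=4n+2$ and $c=\sqrt{1+\kappa^2}=1.1996\ldots$. From $zh'(z)=\sqrt{1+z^2}$, the function $h$ is increasing and concave.

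*Lower bound.* Let $b\in\mathcal B(\sigma)$ have $1-b=O((\lambda-1)^{2n+2})$, and put $z=\sigma/\nu$. Since $b'$ is even,
$$g(t)=\sigma^{-1}\,b'\!\left(\sqrt{1+t^2/z^2}\right)$$
is entire. It has type at most $\nu$, is bounded by 1 for real $t$, and vanishes to order at least $\nu$ at $t=0$.

We show that every such function obeys the inequality that Kapteyn found for Bessel functions [20]. For $|\zeta|<1$ set
$$t=\frac{2\zeta}{1+\zeta^2},\qquad v=\frac{1-\zeta^2}{1+\zeta^2},\qquad F(\zeta)=g(t)\,\zeta^{-\nu}e^{-\nu v}.$$
The function $F$ is analytic in the disc. From $1+|\zeta|^2\ge2|\mathrm{Im}\,\zeta|$ we get $\mathrm{Re}\,v\ge|\mathrm{Im}\,t|$, and hence $|F|\le|\zeta|^{-\nu}$. The maximum principle gives $|F|\le1$.

At $\zeta=iy/(1+\sqrt{1+y^2})$ with $y>0$, this reads $|g(iy)|\le e^{\nu h(y)}$. Also $h(zs)\le h(z)+\ln s$ for $0<s\le1$. Therefore
$$1=\int_0^1b'\,d\lambda\le\sigma e^{\nu h(z)}\int_0^1(1-\lambda^2)^{\nu/2}d\lambda\le\sigma\sqrt{\frac{\pi}{2\nu}}\;e^{\nu h(z)} .$$
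If $z\ge\kappa$ there is nothing to prove. Otherwise the prefactor is less than $\sqrt\nu$, and concavity gives $h(z)\le(c/\kappa)(z-\kappa)$. Hence $\sigma\ge\kappa\nu-(\kappa/2c)\ln\nu$, and $\kappa/2c<0.28$.

*Upper bound for $n=0,1$.* For $n=0$ take $b=\sin(\pi\lambda/2)$, with $\pi/2<3\kappa$.

For $n=1$, Eq. (8) has $db/dt=\frac{35}{16}(1-t^2)^3$. It rises to 1 at $t=1$, that is at $\lambda=1$, and falls to $-0.76\ldots$ at $t=5/3$. So $|b|\le1$, and its type is $7\arcsin\frac35<7\kappa$.

*Upper bound for $n\ge2$.* Now $\nu\ge10$. The function (7) is odd, entire and of type $\sigma$, and $b'$ vanishes to order $2n+1$ at $\lambda=1$. It increases from 0 to 1 on $[0,1]$. For $\lambda>1$, the identity $I_\nu(it)=-J_\nu(t)$ gives
$$1-b(\lambda)=\frac{E\left(\sigma\sqrt{\lambda^2-1}\right)}{\sigma Q},\qquad E(T)=\int_0^TJ_\nu(t)\,\frac{t\,dt}{\sqrt{t^2+\sigma^2}} .$$
We show below that $\sigma Q>0.87$ and $0\le E<1.67$. These imply $|b|\le1$ and complete the proof of Eq. (5).

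We use the following published bounds, where $j_1<j_2<\cdots$ are the positive zeros of $J_\nu$ and $\mu=\nu+1$:

- $I_{\nu+1}(x)/I_\nu(x)\ge x/(\mu+\sqrt{x^2+\mu^2})$ for $x>0$ [21].
- $J_\nu(\nu)<0.4474\,\nu^{-1/3}$ [20], and $|J_\nu(t)|<0.675\,\nu^{-1/3}$ for $t>0$ [22].
- $1.855\,\nu^{1/3}<j_1-\nu<1.856\,\nu^{1/3}+1.034\,\nu^{-1/3}$ [23].

(i) *Normalization.* The first bound gives $1+xI_\nu'/I_\nu\ge\sqrt{x^2+\mu^2}$. So $xI_\nu(x)e^{-\mu h(x/\mu)}$ is nondecreasing. Its limit at $x=0$ is $2\mu^\mu e^{-\mu}/\nu!$, which is at least $\sqrt{2\mu/\pi}\,e^{-1/(12\mu)}$ by Stirling's bound.

Substitute $\sin\theta$ for the integration variable in $Q$. Using $h(\kappa\cos\theta)\ge c\ln\cos\theta$ and the Wallis bound $\int_0^{\pi/2}\cos^a\theta\,d\theta\ge\sqrt{\pi/(2a+2)}$, we get for $\mu\ge11$
$$\sigma Q\ge\sqrt{\frac{2\mu}{\pi}}\,e^{-1/(12\mu)}\int_0^{\pi/2}\cos^{c\mu}\theta\,d\theta\ge\frac{e^{-1/(12\mu)}}{\sqrt{c+1/\mu}}>0.87 .$$

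(ii) *Decreasing lobes.* The function $\psi=\sqrt t\,J_\nu$ obeys $\psi''+[1-(\nu^2-\frac14)/t^2]\psi=0$, in which the coefficient increases with $t$. Sturm comparison gives $|\psi(j_k+s)|\le|\psi(j_k-s)|$ for $0\le s\le j_{k+1}-j_k$, with $j_k-s$ inside the preceding lobe. It also gives
$$s^2\le\frac{\pi^2j_k^2}{j_k^2-\nu^2}\le\frac{j_k^2}{8},$$
because $j_k^2-\nu^2>3.71\,\nu^{4/3}>8\pi^2$.

The integrand of $E$ is $\psi(t)\,(t+\sigma^2/t)^{-1/2}$. The second factor is no larger at $j_k+s$ than at $j_k-s$, since $j_k^2-s^2\ge\frac78\nu^2\ge\sigma^2$. The lobes of the integrand therefore alternate in sign and decrease in area. Hence $0\le E(T)\le E(j_1)$.

(iii) *First lobe.* On $(0,\nu]$ the ratio $\rho=tJ_\nu'/J_\nu$ obeys $t\rho'=\nu^2-t^2-\rho^2$. For small $t$ it equals $\nu-t^2/(2\nu+2)+\cdots$, which exceeds $\sqrt{\nu^2-t^2}$. It cannot cross this decreasing curve from above, since $\rho'=0$ at a crossing.

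Thus $J_\nu'/J_\nu\ge\sqrt{2(\nu-t)/\nu}$. Integrating twice,
$$\int_0^\nu J_\nu\,dt\le J_\nu(\nu)\int_0^\infty e^{-\frac{2\sqrt2}{3}x^{3/2}/\sqrt\nu}\,dx=J_\nu(\nu)\,\Gamma(\tfrac53)\left(\tfrac{9\nu}{8}\right)^{1/3}<0.421 .$$
For $\nu\ge10$ we have $j_1-\nu<2.08\,\nu^{1/3}$, so $\int_\nu^{j_1}J_\nu\,dt<1.405$. We also have $j_1<1.45\nu$ and $\sigma>\kappa\nu$, so $t/\sqrt{t^2+\sigma^2}<0.91$ on the first lobe. Hence $E(j_1)<0.91\times1.83<1.67$.

*Width of the plateau.* Write the integrand of Eq. (7) as $(1-x^2)^{2n+1}k(x)$. The power series of $I_\nu$ shows that $k$ is positive and decreasing on $[0,1]$. The bound $|J_\nu(t)|\le(t/2)^\nu/\nu!$ gives $|k(x)|\le k(1)$ for $x\ge1$.

For $0\le\lambda\le1$, the decrease of $k(x)/x$ gives
$$1-b(\lambda)\le\frac{\int_\lambda^1x(1-x^2)^{2n+1}dx}{\int_0^1x(1-x^2)^{2n+1}dx}=(1-\lambda^2)^{2n+2}.$$
For $\lambda\ge1$ the same bound follows from $|k(x)|\le xk(1)$ on $[1,\lambda]$ and $k(x)\ge xk(1)$ on $[0,1]$.
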